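\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bbP{\mathbb P}
\newcommand\cF{\mathcal F}
\newcommand\cQ{\mathcal Q}
\newcommand\cT{\mathcal T}
\newcommand\sE{\mathscr E}
\newcommand\sR{\mathscr R}
\DeclareMathOperator{\Bin}{Bin}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title[Dense graphs with no induced star]{A short proof of the typical structure of dense graphs with no induced star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

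\begin{abstract}
Van der Poel recently determined the entropy density, the optimal graphons and the typical structure of induced-$K_{1,k}$-free graphs of constant edge density, together with their analogues for the conditioned random graph $G(n,p)$. We give a short proof of all these results. The variational problems are solved by applying Tur\'an's theorem with one explicit weight function. The equality case identifies every optimizer, so no stability theorem is needed. A single counting lemma then passes from approximate to exact structure below, at and above the critical density.
\end{abstract}

\maketitle

\section{Introduction}

Many classes of graphs defined by a forbidden subgraph consist almost entirely of graphs with a simple description. The model result, due to Erd\H{o}s, Kleitman and Rothschild \cite{EKR}, is that a typical triangle-free graph is bipartite. Pr\"omel and Steger \cite{PS91} began the corresponding theory for induced subgraphs, and Balogh and Butterfield \cite{BB} characterized the forbidden induced subgraphs for which a typical graph splits into cliques and independent sets in the expected way.

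When the edge density is prescribed, different descriptions may compete. B\"ottcher, Taraz and W\"urfl \cite{BTW} counted induced-$C_5$-free graphs of given density. Perkins and van der Poel \cite{PvdP} found a phase transition for claw-free graphs, and van der Poel \cite{vdP} extended their results to every star $K_{1,k}$. His proof has two long parts: a stability theorem for three-colored complete graphs, and an analysis of defects that is carried out separately in the supercritical and subcritical regimes. In this paper we replace each part by a short argument.

\subsection{Main results}
Theorems \ref{thm:entropy}--\ref{thm:psi} below are the six main theorems of \cite{vdP} on stars, with the same numbering. The last two also include the classification of optimizers obtained there. We use no result of \cite{vdP} or \cite{PvdP}. The separate theorem of \cite{vdP} on induced four-cycles is not treated here.

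Fix $k\geq3$ and put
\[
r:=k-1,\qquad \Delta:=k-2.
\]
A graph is \emph{star-free} if it has no induced $K_{1,k}$, and \emph{co-$r$-partite} if its vertices can be covered by $r$ cliques. Let $\cF_{n,m}$ be the set of star-free graphs on $[n]$ with $m$ edges, and let $N_{n,m}:=|\cF_{n,m}|$. Logarithms are natural (a change of base only rescales the formulas), and $H(x):=-x\log x-(1-x)\log(1-x)$. Let $p_k\in(0,1)$ be the root of $p=(1-p)^r$, and let $\gamma_k:=(1+\Delta p_k)/r$. For $\gamma\in[0,1]$ define
\[
\rho_\gamma:=\max\Big\{p_k,\frac{r\gamma-1}{\Delta}\Big\},\qquad
\mu_\gamma:=\min\Big\{1,\sqrt{\gamma/\gamma_k}\Big\},\qquad
\sE_k(\gamma):=\frac{\Delta}{r}\,\mu_\gamma^2\,H(\rho_\gamma).
\]
Thus $\sE_k$ is linear on $[0,\gamma_k]$, and equals $\frac\Delta rH\big(\frac{r\gamma-1}{\Delta}\big)$ on $[\gamma_k,1]$.

\begin{theorem}\label{thm:entropy}
If $\gamma\in(0,1)$ and $m\sim\gamma\binom n2$, then $\log N_{n,m}=(\sE_k(\gamma)+o(1))\binom n2$.
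\end{theorem}

\begin{theorem}\label{thm:rate}
For fixed $p\in(0,1)$, the logarithm of the probability that $G(n,p)$ is star-free is $-(\sR_k(p)+o(1))\binom n2$, where $\sR_k(p):=\min\big\{\log\frac1{1-p},\frac1r\log\frac1p\big\}$.
\end{theorem}

The next two theorems describe a typical sample from each model.

\begin{theorem}\label{thm:structure}
Let $\gamma\in(0,1)$ and $m\sim\gamma\binom n2$, and choose $G$ uniformly from $\cF_{n,m}$. The following hold with probability $1-o(1)$.
\begin{enumerate}[(i)]
\item If $\gamma>\gamma_k$, then $G$ is co-$r$-partite.
\item If $m=\lfloor\gamma_k\binom n2\rfloor$, then $G=G_1\sqcup G_2$, where $G_1$ is co-$r$-partite and $G_2$ has $O_k(\log n)$ vertices.
\item If $\gamma<\gamma_k$, then $G=G_1\sqcup G_2$, where $G_1$ is co-$r$-partite with $(\mu_\gamma+o(1))n$ vertices and $\Omega(n)\leq e(G_2)\leq o(n^2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gnp}
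Fix $p\in(0,1)$, and let $G$ be $G(n,p)$ conditioned to be star-free. The following hold with probability $1-o(1)$.
\begin{enumerate}[(i)]
\item If $p>p_k$, then $G$ is co-$r$-partite and has $\big(\frac{1+\Delta p}{r}+o(1)\big)\binom n2$ edges.
\item If $p\leq p_k$, then $e(G)=o(n^2)$.
\end{enumerate}
\end{theorem}

A graphon $W$ is \emph{star-free} if its induced $K_{1,k}$ density is zero. Write $t(W):=\int W$ for its edge density, $H(W):=\int H(W(x,y))$ for its entropy, and $I_p(W):=\int I_p(W(x,y))$, where $I_p(w):=w\log\frac wp+(1-w)\log\frac{1-w}{1-p}$. The two variational problems, both over star-free graphons, are
\[
\Phi_k(\gamma):=\sup\{H(W):t(W)=\gamma\},\qquad \Psi_k(p):=\inf I_p(W).
\]

\begin{definition}[Block graphon]
Let $Q$ be a countable, possibly empty, $\Delta$-regular graph. Let $(I_i)_{i\in V(Q)}$ be disjoint subsets of $[0,1]$ whose measures $a_i>0$ are constant on each component of $Q$. (The components are therefore finite.) The \emph{block graphon} with \emph{pattern} $Q$, \emph{weights} $a_i$ and \emph{cross density} $\rho\in(0,1)$ equals $1$ on each $I_i\times I_i$, equals $\rho$ on $I_i\times I_j$ for $ij\in E(Q)$, and vanishes elsewhere.
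\end{definition}

\begin{theorem}\label{thm:phi}
For $\gamma\in(0,1)$ we have $\Phi_k(\gamma)=\sE_k(\gamma)$. The optimizers are the block graphons with cross density $\rho_\gamma$ and $\sum_ia_i^2=\mu_\gamma^2/r$. Up to equivalence, there is exactly one optimizer if $\gamma\geq\gamma_k$, and there are infinitely many if $\gamma<\gamma_k$.
\end{theorem}

\begin{theorem}\label{thm:psi}
For $p\in(0,1)$ we have $\Psi_k(p)=\sR_k(p)$. If $p<p_k$, the only optimizer is $0$. If $p=p_k$, the optimizers are all the block graphons with cross density $p_k$, of which infinitely many are inequivalent. If $p>p_k$, the only optimizer up to equivalence is the block graphon with pattern $K_r$, weights $1/r$ and cross density $p$.
\end{theorem}

\subsection{Overview of proofs}
As in \cite{vdP}, the variational problems reduce to the inequality $|R|\leq\Delta|O|$, where $R=\{0<W<1\}$ and $O=\{W=1\}$. We prove it directly for graphons. We apply Tur\'an's theorem in each $R$-neighborhood, giving a point of $R$-degree $d$ the weight $d^{-1/2}$, and integrate. The proof is the single display \eqref{eq:chain}, and the block structure can be read off from its equality case. This takes the place of the types, the symmetrization and the stability theorem of \cite[Sections 3 and 9, Appendix A]{vdP}.

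For the exact structure, we assign each vertex to a part according to its own neighborhood, instead of choosing a partition with the fewest defects. We fix finitely many components of an optimizer and impose no structure on the rest of the graph. A vertex that resembles no part joins this unstructured remainder, and the single inequality \eqref{eq:deficit} shows that its neighborhood has exponentially small weight. The other defects have small degree and are ruled out by independent events. The resulting Lemma \ref{lem:clean} serves all three regimes. It replaces the medium-degree analysis, the profiles and the applications of Janson's inequality in \cite[Sections 5 and 7]{vdP}. What remains is to compare binomial coefficients, and one exact formula, \eqref{eq:weight}, suffices for that.

\subsection{Related work}
Several ideas below come from \cite{vdP} and its predecessor \cite{PvdP}. These are the reduction to $|R|\leq\Delta|O|$, the two restrictions (a) and (b) on neighborhoods in the proof of Lemma \ref{lem:clean}, the stars through a defect used in that proof, and the use of the $n^{\Theta(n)}$ perfect matchings on spare vertices to single out one optimizer. Controlling sparse defects through a maximal matching is a standard device; see \cite{PS92,BMSW}.

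The weighted form of Tur\'an's theorem is due to Motzkin and Straus \cite{MS}. A weighted Tur\'an theorem was also used by Balogh and Martin \cite{BM} to compute edit distances for a family of graphs that includes complements of stars; Martin \cite{Mar} treated all split graphs by symmetrization. As noted in \cite{vdP}, Theorem \ref{thm:rate} also follows from the theory of Marchant and Thomason \cite{MT,Tho}.

\subsection{Organization}
Section \ref{sec:prelim} lists the general facts we use. Section \ref{sec:graphon} proves Theorems \ref{thm:phi} and \ref{thm:psi}, and Section \ref{sec:entropy} proves Theorems \ref{thm:entropy} and \ref{thm:rate}. Section \ref{sec:clean} contains the counting lemma. Theorem \ref{thm:structure} is proved in Sections \ref{sec:dominant} and \ref{sec:regimes}, and Theorem \ref{thm:gnp} in Section \ref{sec:gnp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
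For $\sigma\in(0,1)$ put
\[
\lambda(\sigma):=\frac{\sigma}{1-\sigma},\qquad \kappa(\sigma):=\log\frac{\sigma}{(1-\sigma)^r}.
\]
With $\lambda=\lambda(\sigma)$ and $\kappa=\kappa(\sigma)$, we have $\kappa=\log\lambda+\Delta\log(1+\lambda)$, and $\kappa$ has the sign of $\sigma-p_k$. Comparing the coefficients of $x$ and $y$ gives the identity
\begin{equation}\label{eq:identity}
x\log\lambda+y\log(1+\lambda)=\frac\kappa r\,(x+y)-\frac{\log(1/\sigma)}{r}\,(\Delta x-y).
\end{equation}
We write $Q(i)$ for the neighborhood of $i$ in a graph $Q$, and $Q[i]:=Q(i)\cup\{i\}$. For $S\subseteq[0,1]^2$ we write $S_x:=\{y:(x,y)\in S\}$. Relations between measurable sets are understood up to null sets.

\subsection{Binomial estimates}
We use Hoeffding's inequality \cite{Hoe}: a sum of $A$ independent indicators exceeds its mean by $x\geq0$ or more with probability at most $e^{-2x^2/A}$, and likewise for the lower tail. We also use two lower bounds on $\bbP\{\Bin(A,\sigma)=M\}$. It is at least $1/(A+1)$ when $M=\sigma A$, since $M$ is then a mode. By Stirling's formula it is $\Omega(A^{-1/2})$ when $A\to\infty$, $M=\sigma A+O(\sqrt A)$ and $\sigma$ is bounded away from $0$ and $1$.

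\subsection{Graphons and entropy}
We need three general facts about the cut distance $\delta_\square$.
\begin{enumerate}[(G1)]
\item Graphons modulo equivalence form a compact metric space on which induced subgraph densities are continuous \cite{Lov}. In particular, if $m\sim\gamma\binom n2$, then every limit of graphs in $\cF_{n,m}$ is star-free and has edge density $\gamma$.
\item Graphs $G_n$ whose orders tend to infinity and which converge to $W$ can be labeled so that $\|W_{G_n}-W\|_\square\to0$ \cite[Lemma 5.3]{BCLSV}.
\item The entropy $H$ is upper semicontinuous \cite[Lemma 2.1]{CV}. If $\cQ$ is an infinite class of graphs and $\cQ_n$ is the set of its labeled members on $[n]$, then $\limsup\binom n2^{-1}\log|\cQ_n|\leq\max H(W)$, the maximum being over the graph limits $W$ of $\cQ$ \cite[Theorem 1.1 and Remark 1.2]{HJS}.
\end{enumerate}

\subsection{Tur\'an's theorem for measures}
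The following is classical. We include a proof because we need the equality case.

\begin{lemma}\label{lem:turan}
Let $\nu$ be a finite nonzero measure on $[0,1]$, and let $B\subseteq[0,1]^2$ be symmetric and measurable. Suppose that $\nu$-almost every $r$-tuple contains a pair in $B$. Then $(\nu\times\nu)(B)\geq\nu([0,1])^2/\Delta$. If equality holds, then up to $\nu$-null sets $B=\bigcup_{i=1}^\Delta P_i\times P_i$ for a partition into sets $P_i$ of equal $\nu$-measure.
\end{lemma}

\begin{proof}
Normalize $\nu$ to be a probability measure and sample $N$ points. Almost surely, the pairs outside $B$ form a $K_{\Delta+1}$-free graph, which has at most $(1-1/\Delta)N^2/2$ edges by Tur\'an's theorem. Taking expectations and letting $N\to\infty$ gives the inequality.

Suppose equality holds. The inequality also applies to $(1+\varepsilon g)\nu$ whenever $|g|,|\varepsilon|\leq1$ and $\int g\,d\nu=0$. Differentiating at $\varepsilon=0$ shows that $\nu(B_y)$ is almost everywhere constant, and so equal to $1/\Delta$. Call a tuple \emph{independent} if it contains no pair in $B$. Fewer than $\Delta$ sections $B_y$ cannot cover the space, so almost every shorter independent tuple extends with positive probability to an independent $\Delta$-tuple. By hypothesis, the sections of almost every independent $\Delta$-tuple cover the space, and hence partition it. It follows that $B_y\cap B_z$ is null for almost every $(y,z)\notin B$. (For $\Delta=1$ this is vacuous.) By Fubini's theorem, $B_x\times B_x\subseteq B$ for almost every $x$. The sections of a typical independent $\Delta$-tuple therefore give $\Delta$ disjoint squares inside $B$. Their total measure is $1/\Delta$, so they exhaust $B$.
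\end{proof}

\section{The Graphon Variational Problems}\label{sec:graphon}

For a graphon $W$ let $R:=\{0<W<1\}$ and $O:=\{W=1\}$. Block graphons are star-free, because every neighborhood in a graph sampled from one is covered by $r$ cliques. A block graphon with cross density $\rho$ satisfies
\begin{equation}\label{eq:block}
|O|=\sum_ia_i^2,\qquad |R|=\Delta|O|,\qquad t(W)=(1+\Delta\rho)|O|,\qquad H(W)=\Delta H(\rho)|O|.
\end{equation}

\begin{proposition}\label{prop:key}
Every star-free graphon satisfies $|R|\leq\Delta|O|$. Equality holds if and only if its sets $R$ and $O$ are those of a block graphon.
\end{proposition}

\begin{proof}
We first claim that for almost every $x$, almost every $r$-tuple in $R_x$ contains a pair in $O$. Otherwise there is a positive-measure set of tuples $(y_1,\dots,y_r)$ that contain no pair in $O$ and have $|\bigcap_iR_{y_i}|>0$. Choose $x_1,\dots,x_k$ in this intersection, and sample a graph from $W$ on these $k+r$ points. If $W(x_a,x_b)>0$ for some $a\neq b$, then with positive probability $x_a$ is the center of an induced star with leaves $x_b,y_1,\dots,y_r$. If not, then with positive probability $y_1$ is the center of an induced star with leaves $x_1,\dots,x_k$. Both are impossible for a star-free graphon, which proves the claim.

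\smallskip\noindent\textbf{The inequality.}
Let $d(x):=|R_x|$; then $d(x),d(y)>0$ for almost every $(x,y)\in R$. Let $\nu_x$ be the measure on $R_x$ with density $d(y)^{-1/2}$, and let $f(x)$ be its total mass. Since $\int f=\int\sqrt d$, this mass is finite almost everywhere. Put
\[
c(y,z):=\frac{|R_y\cap R_z|}{\sqrt{d(y)d(z)}}\leq1,
\]
with $c:=0$ when the denominator vanishes. By Fubini's theorem, Lemma \ref{lem:turan} and $(f-\sqrt d)^2\geq0$,
\begin{equation}\label{eq:chain}
\begin{aligned}
\Delta|O|&\geq\Delta\int_Oc=\Delta\int(\nu_x\times\nu_x)(O)\,dx\geq\int f^2\\
&\geq\int\big(2f\sqrt d-d\big)=\int_R\bigg(\sqrt{\frac{d(x)}{d(y)}}+\sqrt{\frac{d(y)}{d(x)}}-1\bigg)dx\,dy\geq|R|.
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{The equality case.}
Block graphons give equality by \eqref{eq:block}. Conversely, equality in \eqref{eq:chain} implies:
\begin{enumerate}[(1)]
\item $R_y=R_z$ and $d(y)>0$ for almost every $(y,z)\in O$;
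\item Lemma \ref{lem:turan} is tight for $\nu_x$, for almost every $x$ with $d(x)>0$;
\item $d(x)=d(y)$ for almost every $(x,y)\in R$.
\end{enumerate}
Call a set $I$ of positive measure a \emph{cell} if $I\times I\subseteq O$ and $I\times I^c$ is disjoint from $O$. Two cells are equal or disjoint, so there are countably many cells $I_i$.

Take a typical $x$ with $d(x)>0$. By (1) and Fubini's theorem, $O$ is disjoint from $R_x\times R_x^c$. By (3), $\nu_x$ is a multiple of Lebesgue measure on $R_x$. So (2) says that
\begin{equation}\label{eq:cells}
R_x\text{ is a union of exactly $\Delta$ cells, each of measure }d(x)/\Delta.
\end{equation}
In particular, the indicator of $R$ vanishes when its second argument lies in no cell, and it is constant in that argument on each cell. By symmetry the same holds for the first argument. Hence $R$ is a union of rectangles $I_i\times I_j$, and $i\neq j$ because $R\cap O=\emptyset$. Let $Q$ be the graph formed by these pairs $ij$.

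By (1), for almost every $(y,z)\in O$ we have $d(y)>0$, so $y$ lies in a cell. Thus $O=\bigcup_iI_i\times I_i$, and $d>0$ on every cell. Now \eqref{eq:cells} shows that $Q$ is $\Delta$-regular, and together with (3) it shows that adjacent cells have equal measure.
\end{proof}

\begin{corollary}\label{cor:free}
Let $W$ be star-free, let $\sigma\in(0,1)$, and put $\lambda=\lambda(\sigma)$ and $\kappa=\kappa(\sigma)$. Then
\[
H(W)+t(W)\log\lambda\leq\frac\kappa r\,(|R|+|O|),
\]
with equality if and only if $W$ is a block graphon with cross density $\sigma$.
\end{corollary}

\begin{proof}
We have $H(w)+w\log\lambda=\log(1+\lambda)-I_\sigma(w)$. So the left side is at most $|O|\log\lambda+|R|\log(1+\lambda)$, with equality if and only if $W=\sigma$ on $R$. Now apply \eqref{eq:identity} and Proposition \ref{prop:key}.
\end{proof}

Each weight of a block graphon occurs at least $r$ times, so $ra_i\leq\sum_ja_j$. For a nonempty pattern this gives
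\begin{equation}\label{eq:mass}
|R|+|O|=r\sum_ia_i^2\leq\Big(\sum_ia_i\Big)^2,\quad\text{with equality if and only if }Q=K_r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
Write $\rho=\rho_\gamma$ and $\mu=\mu_\gamma$, so that $\gamma=(1+\Delta\rho)\mu^2/r$. Apply Corollary \ref{cor:free} with $\sigma=\rho$. Here $\kappa\geq0$, so every feasible $W$ satisfies $H(W)\leq\kappa/r-\gamma\log\lambda$. Equality requires a block graphon with cross density $\rho$, and by \eqref{eq:block} such a graphon is feasible exactly when $\sum a_i^2=\mu^2/r$. All these graphons attain the bound, since they have $|R|+|O|=\mu^2$, and either $\kappa=0$ or $\mu=1$. Their entropy is $\sE_k(\gamma)$ by \eqref{eq:block}. One of them, which we call $W^\ast$, has pattern $K_r$ and weights $\mu/r$.

By \eqref{eq:mass}, every optimizer not equivalent to $W^\ast$ has
\begin{equation}\label{eq:excess}
\sum_ia_i>\mu.
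\end{equation}
This gives uniqueness when $\mu=1$. When $\mu<1$, take two copies of $K_r$ with weights $a$ and $b$, where $a^2+b^2=\mu^2/r^2$ and $b>0$ is small. The measure $r(a+b)$ of the set of points of positive degree is invariant under equivalence, and it takes infinitely many values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psi}]
Put $\lambda=\lambda(p)$ and $\kappa=\kappa(p)$. We have $I_p(W)=\log\frac1{1-p}-H(W)-t(W)\log\lambda$, and Corollary \ref{cor:free} gives
\begin{equation}\label{eq:max}
\max_{W\text{ star-free}}\{H(W)+t(W)\log\lambda\}=\frac{\max\{\kappa,0\}}r.
\end{equation}
The maximizers are the block graphons with cross density $p$ for which $\kappa(|R|+|O|)=\max\{\kappa,0\}$. By \eqref{eq:mass}, these are the graphons listed in the theorem. Finally, $\log\frac1{1-p}-\frac\kappa r=\frac1r\log\frac1p$.
\end{proof}

\section{Entropy Density and Rate Function}\label{sec:entropy}

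We begin with the objects that all later sections count.

\begin{definition}[Template]
Let $Q$ be a $\Delta$-regular graph on $[q]$, where $q\geq1$. A \emph{$Q$-template} $\tau$ is a partition $[n]=V_0\cup V_1\cup\dots\cup V_q$ together with a star-free graph $F$ on $V_0$. Its \emph{core} is $[n]\setminus V_0$. A pair of vertices not contained in $V_0$ is \emph{forced} if it lies inside some $V_i$, \emph{free} if it joins $V_i$ to $V_j$ with $ij\in E(Q)$, and \emph{forbidden} otherwise. A \emph{defect} of a graph $G$ is a forced nonedge or a forbidden edge. We say that $G$ \emph{fits} $\tau$ if $G[V_0]=F$ and $G$ has no defects.
\end{definition}

A graph that fits a $K_r$-template is the disjoint union of a co-$r$-partite graph and $F$, so it is star-free. For a template $\tau$, let $C$ and $A$ be the numbers of forced and free pairs, and put
\[
s:=|V_0|,\qquad M:=m-C-e(F),\qquad D:=\frac12\sum_{ij\in E(Q)}(|V_i|-|V_j|)^2.
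\]
Exactly $N_\tau:=\binom AM$ graphs with $m$ edges fit $\tau$. Since $Q$ is $\Delta$-regular,
\begin{equation}\label{eq:imbalance}
\Delta C-A=D-\Delta(n-s)/2.
\end{equation}
For any $\sigma\in(0,1)$, with $\lambda=\lambda(\sigma)$, we have $\bbP\{\Bin(A,\sigma)=M\}=N_\tau\lambda^M(1+\lambda)^{-A}$. Hence \eqref{eq:identity} and \eqref{eq:imbalance} give
\begin{equation}\label{eq:weight}
N_\tau\lambda^m=\lambda^{e(F)}\exp\bigg(\frac{\kappa(\sigma)}r(A+C)+\frac{\log(1/\sigma)}r\Big(\frac{\Delta(n-s)}2-D\Big)\bigg)\,\bbP\{\Bin(A,\sigma)=M\}.
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
N_\tau\lambda^m\leq e^{O(n)}\lambda^{e(F)}\qquad\text{when }\lambda=\lambda(p_k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
The upper bound follows from (G1), (G3) and Theorem \ref{thm:phi}. For the lower bound, take a $K_r$-template with $|V_i|=\lfloor\mu_\gamma n/r\rfloor$ for $i\in[r]$ and with $F$ empty. Then $A\sim\frac\Delta r\mu_\gamma^2\binom n2$ and $M/A\to\rho_\gamma$, so $\log N_\tau\sim\sE_k(\gamma)\binom n2$.
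\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\lambda=\lambda(p)$ and $Z_n(\lambda):=\sum_mN_{n,m}\lambda^m$. The probability in question is $(1-p)^{\binom n2}Z_n(\lambda)$. The upper bound in Theorem \ref{thm:entropy} holds trivially when $m/\binom n2$ tends to $0$ or $1$, and the sum has $O(n^2)$ terms. By Theorems \ref{thm:entropy} and \ref{thm:phi} and by \eqref{eq:max},
\begin{equation}\label{eq:Z}
\lim_{n\to\infty}\binom n2^{-1}\log Z_n(\lambda)=\max_{0\leq\gamma\leq1}\{\sE_k(\gamma)+\gamma\log\lambda\}=\frac{\max\{\kappa(p),0\}}r.
\end{equation}
Adding $\log(1-p)$ gives $-\sR_k(p)$.
\end{proof}

\section{From Approximate to Exact Structure}\label{sec:clean}

In this section and the next two, $\gamma\in(0,1)$ is fixed, $m\sim\gamma\binom n2$, $\rho:=\rho_\gamma$ and $\mu:=\mu_\gamma$.

Let $W$ be an optimizer of $\Phi_k(\gamma)$. Let $Q$ be a nonempty finite union of components of its pattern, with vertex set $[q]$ and weights $a_1,\dots,a_q$. A $Q$-template is \emph{$\delta$-good} if
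\[
\big||V_i|-a_in\big|\leq\delta n\ \text{ for all }i\in[q],\qquad\text{and}\qquad|M-\rho A|\leq\delta A.
\]

\begin{lemma}\label{lem:clean}
For every $\delta>0$ there are $\varepsilon,c>0$ such that the following holds for large $n$. The number of $G\in\cF_{n,m}$ that satisfy $\delta_\square(G,W)<\varepsilon$ and fit no $\delta$-good $Q$-template is at most $e^{-cn}\sum_\tau N_\tau$, where $\tau$ ranges over the $\delta$-good $Q$-templates.
\end{lemma}

\begin{proof}
Choose $\alpha>0$ small, then $\beta>0$ small in terms of $\alpha$, and then $\varepsilon$ small in terms of $\beta$. Implicit constants and the constants $c_1,c_2>0$ depend only on $k,\gamma,Q$ and the weights. We write $o_\alpha(1)$ for a quantity that tends to $0$ with $\alpha$. Put $a:=\min_{i\in[q]}a_i$.

For $i,j\in\{0,\dots,q\}$ with $(i,j)\neq(0,0)$, let $w_{ij}$ be $1$ if $i=j$, be $\rho$ if $ij\in E(Q)$, and be $0$ otherwise. Let $G\in\cF_{n,m}$ satisfy $\delta_\square(G,W)<\varepsilon$. We may take the blocks of $W$ to be intervals. By (G2), for large $n$ there is a partition $[n]=U_0\cup\dots\cup U_q$ with $|U_i|=a_in+O(1)$ for $i\in[q]$ and
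\begin{equation}\label{eq:cut}
\big|e_G(S,S')-w_{ij}|S||S'|\big|\leq\beta n^2\qquad\text{for }S\subseteq U_i,\ S'\subseteq U_j,\ (i,j)\neq(0,0).
\end{equation}
Here $e_G$ counts ordered adjacent pairs.

We use \eqref{eq:cut} through the counting lemma \cite[Section 10.5]{Lov}, in the following form. Take $k$ disjoint sets of size at least $\alpha n$, each inside one class $U_i$ and at most one inside $U_0$. Prescribe a graph on these $k$ sets, with an edge wherever $w=1$ and a nonedge wherever $w=0$. Then some transversal induces this graph in $G$. Indeed, the number of such transversals is within $O(\beta n^k)$ of the number $\Omega(\alpha^kn^k)$ predicted by $w$.

\smallskip\noindent\textbf{Step 1: neighborhoods.}
Fix a vertex $v$. Call the class $U_i$ \emph{light} for $v$ if it contains fewer than $\alpha n$ neighbors of $v$. For $i\in[q]$, call $U_i$ \emph{full} if it contains fewer than $\alpha n$ non-neighbors of $v$ other than $v$, and \emph{mixed} if it is neither light nor full. We have:
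\begin{enumerate}[(a)]
\item at most $r$ of the classes $U_0,\dots,U_q$ are not light;
\item if $U_i$ is mixed, then $U_j$ is full for some $j\in Q(i)$.
\end{enumerate}
If (a) fails, the counting lemma gives $k$ pairwise nonadjacent neighbors of $v$, one from each of $k$ classes. If (b) fails, it gives a neighbor $x\in U_i$ of $v$ and non-neighbors $y_j\in U_j$ of $v$, for $j\in Q[i]$, such that the $y_j$ are pairwise nonadjacent and all adjacent to $x$. Then $x$ is the center of an induced star with leaves $v$ and the $r$ vertices $y_j$. Both conclusions contradict $G\in\cF_{n,m}$.

Say that $v$ has \emph{type $0$} if $U_1,\dots,U_q$ are all light. Say that it has \emph{type $i\in[q]$} if $U_i$ is full and every $U_j$ with $j\notin Q[i]$ is light, including $U_0$. A vertex with no type is \emph{exceptional}.

Let $v$ be exceptional, and let $J,K\subseteq[q]$ index its full and mixed classes. Then $J\neq\emptyset$, by (b) and because $v$ does not have type $0$. Using (b), assign each $i\in K$ to a neighbor $j\in J$; note that $a_i=a_j$. If some $j$ received all its $\Delta$ neighbors, then by (a) all classes outside $Q[j]$ would be light, and $v$ would have type $j$. Therefore
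\begin{equation}\label{eq:deficit}
J\neq\emptyset\qquad\text{and}\qquad\sum_{i\in K}a_i\leq(\Delta-1)\sum_{j\in J}a_j.
\end{equation}
Moreover, exceptional vertices exist only if $\rho=p_k$. Indeed, if $\rho>p_k$, then $Q=K_r$ and $|U_0|=O(1)$, so every vertex with a full class has a type.

\smallskip\noindent\textbf{Step 2: the template of $G$.}
By \eqref{eq:cut}, all but $O(\beta n/\alpha)\leq\alpha n$ vertices have the type given by the index of their class. Put each such vertex of $U_i$ in $V_i$. Put each remaining vertex that has a type $i$ in $V_i$, breaking ties arbitrarily. Put the set $X$ of exceptional vertices in $V_0$, and let $F:=G[V_0]$. This defines a template $\tau(G)$.

At most $\alpha n$ vertices have changed class. By \eqref{eq:cut}, the number $m-e(F)$ of edges meeting the core is $C+\rho A+O(\alpha n^2)$. So $\tau(G)$ is $O(\alpha)$-good, and in particular $\delta$-good. By the definition of the types, every vertex outside $X$ lies in at most $(q+2)\alpha n$ defects.

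Now fix a template $\tau$ that arises in this way, and put $\sigma:=M/A=\rho+O(\alpha)$ and $\lambda_\tau:=\lambda(\sigma)$. It suffices to show that at most $e^{-cn}N_\tau$ graphs $G$ with $\tau(G)=\tau$ have a defect.

For a possible set $T$ of defects, let $g(T)$ be the number of its forbidden pairs minus the number of its forced pairs. Let $G_T$ be the random graph that induces $F$ on $V_0$, has defect set $T$, and contains each free pair independently with probability $\sigma$. An outcome with $m$ edges contains $M-g(T)$ free pairs. It therefore has probability
\[
\lambda_\tau^{-g(T)}\sigma^M(1-\sigma)^{A-M}\geq\frac{\lambda_\tau^{-g(T)}}{(A+1)N_\tau}.
\]
So the number of graphs with template $\tau$ and defect set $T$ is at most
\begin{equation}\label{eq:transfer}
n^2N_\tau\,\lambda_\tau^{g(T)}\,\bbP\{G_T\text{ is star-free}\}.
\end{equation}
The set $T$ consists of the edges from $X$ to the core, together with a graph $T'$ that avoids $X$ and has maximum degree at most $(q+2)\alpha n$. We sum \eqref{eq:transfer} over these two pieces.

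\smallskip\noindent\textbf{Step 3: exceptional vertices.}
Here we may assume $\rho=p_k$, so that $\lambda:=\lambda(\rho)$ satisfies $\lambda=(1+\lambda)^{-\Delta}$. Let $S$ be the neighborhood in the core of a vertex of $X$. It contributes the factor $\lambda_\tau^{|S|}$ to $\lambda_\tau^{g(T)}$. For some $J,K$ satisfying \eqref{eq:deficit}, the set $S$ misses at most $2\alpha n$ vertices of $V_i$ for $i\in J$, and contains at most $2\alpha n$ vertices of $V_i$ for $i\in[q]\setminus(J\cup K)$. Summing over all such $S$, and using $\lambda_\tau=\lambda+O(\alpha)$, we get
\[
\sum_S\lambda_\tau^{|S|}\leq e^{o_\alpha(1)n}\sum_{J,K}\ \prod_{j\in J}\lambda^{a_jn}\prod_{i\in K}(1+\lambda)^{a_in}\leq3^qe^{o_\alpha(1)n}(1+\lambda)^{-an}\leq e^{-c_1n}.
\]
Thus the choices of a set $X$ of size $x$ and of its edges to the core have total weight at most $(ne^{-c_1n})^x$.

\smallskip\noindent\textbf{Step 4: the remaining defects.}
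Choose a maximal matching in $T'$, and let $h$ be its size. Its $2h$ endpoints cover $T'$, and each has degree $O(\alpha n)$. So for given $h$, the sum of $\lambda_\tau^{g(T')}$ over all possible $T'$ is at most $(n^2e^{o_\alpha(1)n})^h$. We claim that
\begin{equation}\label{eq:penalty}
\bbP\{G_T\text{ is star-free}\}\leq e^{-c_2hn}.
\end{equation}

Label each matching edge $uv$ so that $u\in V_i$ for some $i\in[q]$. A \emph{candidate} for $uv$ consists of $u$, $v$ and $r$ further vertices $z_j\in V_j$, $j\in Q[i]$, such that $uv$ is the only defect among them. These vertices lie outside $X$, so choosing the $z_j$ one at a time gives at least $(an/2)^r$ candidates for each $uv$.

Every candidate induces $K_{1,k}$ for some outcome of its free pairs. If $uv$ is a forced nonedge, take $z_i$ as the center, with leaves $u$, $v$ and the $z_j$ for $j\in Q(i)$. If $uv$ is a forbidden edge, take $u$ as the center, with leaves $v$ and all the $z_j$. So each candidate induces a star in $G_T$ with probability $\Omega(1)$.

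A given free pair lies in at most $3n^{r-1}$ candidates. Indeed, at most $2n^{r-1}$ candidates have one of its ends on the matching edge, and at most $hn^{r-2}$ have both ends among the $z_j$. From the $h(an/2)^r$ or more candidates we can thus greedily select $\Omega(hn)$, no two of which share a free pair. The corresponding events are independent, which proves \eqref{eq:penalty}.

\smallskip
If $G$ has a defect, then $(x,h)\neq(0,0)$. By \eqref{eq:transfer} and Steps 3 and 4, the number of such $G$ with template $\tau$ is at most
\[
n^2N_\tau\sum_{(x,h)\neq(0,0)}\big(ne^{-c_1n}\big)^x\big(n^2e^{(o_\alpha(1)-c_2)n}\big)^h\leq e^{-cn}N_\tau,
\]
provided $\alpha$ is small enough.
\end{proof}

\section{The Dominant Optimizer}\label{sec:dominant}

Let $\cT_\delta$ be the set of $K_r$-templates that are $\delta$-good for $W^\ast$, whose weights are all $\mu/r$. Since $\gamma=(1+\Delta\rho)\mu^2/r$, every $\tau\in\cT_\delta$ satisfies, for large $n$,
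\begin{equation}\label{eq:good}
s=(1-\mu+O(\delta))n\qquad\text{and}\qquad e(F)=O(\delta n^2).
\end{equation}

\begin{proposition}\label{prop:dominant}
For every sufficiently small $\delta>0$, almost every graph in $\cF_{n,m}$ fits a template in $\cT_\delta$.
\end{proposition}

The proof uses two lower bounds on $N_{n,m}$.

\begin{lemma}\label{lem:unique}
For small $\delta>0$ and large $n$, we have $\sum_{\tau\in\cT_\delta}N_\tau\leq2\,r!\,N_{n,m}$.
\end{lemma}

\begin{proof}
Fix $\tau\in\cT_\delta$, and include its free pairs independently with probability $M/A$. By Hoeffding's inequality, with probability $1-e^{-\Omega(n)}$ every two core vertices have codegree
\[
(1+\Delta\rho^2)\frac{\mu n}r+O(\delta n)\qquad\text{or}\qquad\big(2\rho+(\Delta-1)\rho^2\big)\frac{\mu n}r+O(\delta n),
\]
according as they lie in the same part or not. Conditioning on exactly $M$ free edges multiplies the failure probability by at most $A+1$. So at least $N_\tau/2$ of the $m$-edge graphs that fit $\tau$ have these codegrees.

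In such a graph the core is connected, and by \eqref{eq:good} it is the unique component with more than $m/2$ edges. The two codegrees above differ by $(1-\rho)^2\mu n/r+O(\delta n)$, so they determine the parts of the core. The graph therefore determines $\tau$ up to the order of $V_1,\dots,V_r$.
\end{proof}

For the next lemma let $\lambda=\lambda(p_k)$, and let $Y_s$ be the sum of $\lambda^{e(F)}$ over the star-free graphs $F$ on $[s]$ with $e(F)\leq m-n$. Adding isolated vertices shows that $Y_s$ is nondecreasing in $s$.

\begin{lemma}\label{lem:matching}
Let $\gamma<\gamma_k$ and fix $\eta>0$. If $0\leq s\leq(1-\mu-3\eta)n$, then
\[
N_{n,m}\lambda^m\geq n^{\eta n}e^{-O(n)}\,Y_s.
\]
\end{lemma}

\begin{proof}
Put a graph $F$ counted by $Y_s$ on the first $s$ vertices. On the next $2t$ vertices, where $t:=\lfloor\eta n\rfloor$, put a perfect matching; there are at least $t!$ choices. It remains to place $m':=m-e(F)-t$ edges, and $n/2\leq m'\leq m$.

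Let $b$ be the largest integer with $r\binom b2+p_k\binom r2b^2\leq m'$. The left side equals $\gamma_k(rb)^2/2+O(b)$. Hence $b\to\infty$ and $rb\leq(\mu+\eta)n$, so $r$ disjoint cliques of size $b$ fit on the unused vertices. They span $A=\binom r2b^2$ cross pairs, of which we must choose $p_kA+O(\sqrt A)$. Apply \eqref{eq:weight} to these $rb$ vertices and $m'$ edges, with $\sigma=p_k$ and $D=0$. It shows that there are $\Omega(\lambda^{-m'}/n)$ choices.

The resulting graphs are distinct and star-free. Summing over $F$ gives $N_{n,m}\lambda^m\geq\Omega(t!\,\lambda^tY_s/n)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dominant}]
Call $G\in\cF_{n,m}$ \emph{bad} if it fits no template in $\cT_\delta$. We claim that every optimizer $W$ is the center of an open ball that contains $o(N_{n,m})$ bad graphs. For $W^\ast$ this follows from Lemmas \ref{lem:clean} and \ref{lem:unique}.

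Let $W$ be any other optimizer, so that $\gamma<\gamma_k$. By \eqref{eq:excess}, there are $\eta>0$ and a finite union $Q$ of components of its pattern with $\sum_{i\in[q]}a_i\geq\mu+4\eta$. For small $\delta'$, every $\delta'$-good $Q$-template has $|V_0|\leq s_0:=\lfloor(1-\mu-3\eta)n\rfloor$ and $e(F)\leq m-C\leq m-n$. There are at most $(q+1)^n$ partitions, so \eqref{eq:crude} and Lemma \ref{lem:matching} give
\[
\sum_{\tau\ \delta'\text{-good}}N_\tau\leq e^{O(n)}\lambda^{-m}Y_{s_0}\leq n^{-\eta n}e^{O(n)}N_{n,m}.
\]
By Lemma \ref{lem:clean}, the number of graphs of $\cF_{n,m}$ in some ball around $W$ is at most twice this sum. The claim follows.

The set of optimizers is compact by (G1) and (G3), so finitely many of these balls cover it. Every limit of graphs of $\cF_{n,m}$ outside these balls is feasible but not optimal. By (G3) and Theorem \ref{thm:entropy}, there are only $e^{-\Omega(n^2)}N_{n,m}$ such graphs.
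\end{proof}

\section{The Three Regimes}\label{sec:regimes}

By Proposition \ref{prop:dominant}, it remains only to study the graph $F$ in the templates of $\cT_\delta$.

\subsection{The supercritical regime and the critical density}

\begin{proof}[Proof of Theorem \ref{thm:structure} (i) and (ii)]
Here $\mu=1$, so templates in $\cT_\delta$ have $s\leq r\delta n$. Fix a small $\delta$. In case (i), define $\sigma$ by $m=\frac{1+\Delta\sigma}r\binom n2$, so that $\sigma\to\rho>p_k$. In case (ii), let $\sigma:=p_k$. Put $\lambda=\lambda(\sigma)$, $\kappa=\kappa(\sigma)$ and
\[
L_s:=\binom n2-\binom{n-s}2\geq\frac{sn}2.
\]
A $K_r$-template has $A+C=\binom{n-s}2$. Solving this together with \eqref{eq:imbalance} for $A$ and $C$, we find in both cases that
\begin{equation}\label{eq:shift}
M-\sigma A=\frac{1+\Delta\sigma}rL_s-e(F)-\frac{1-\sigma}r\Big(D-\frac{\Delta(n-s)}2\Big)+O(1).
\end{equation}
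Let $\Lambda:=\exp\big(\frac\kappa r\binom n2+\frac{\Delta n}{2r}\log\frac1\sigma\big)$. By \eqref{eq:weight},
\[
N_\tau\lambda^m\leq\Lambda\,\lambda^{e(F)}\theta_\tau,\qquad\text{where}\quad\theta_\tau:=e^{-\kappa L_s/r}\,\sigma^{D/r}\,\bbP\{\Bin(A,\sigma)=M\},
\]
with equality when $s=0$.

There are at least $r^nn^{-O(1)}$ templates with $s=0$ whose parts differ in size by at most one. They lie in $\cT_\delta$ and have $D=O(1)$. By \eqref{eq:shift} they have $M-\sigma A=O(n)$, and hence $\theta_\tau=\Omega(1/n)$. Lemma \ref{lem:unique} now gives $N_{n,m}\lambda^m\geq\Lambda r^nn^{-O(1)}$. On the other hand, at most $n^sr^n$ partitions have $|V_0|=s$. So the proportion of $\cF_{n,m}$ that fits a template in $\cT_\delta$ with $|V_0|=s$ is at most
\begin{equation}\label{eq:proportion}
n^{s+O(1)}\,Z_s(\lambda)\max\{\theta_\tau:\tau\in\cT_\delta,\ |V_0|=s\}.
\end{equation}

In case (i), $\kappa$ is bounded away from $0$. We have $\theta_\tau\leq e^{-\kappa sn/(2r)}$ and $Z_s(\lambda)\leq(1+\lambda)^{s^2}\leq(1+\lambda)^{r\delta sn}$. For small $\delta$, \eqref{eq:proportion} is therefore $e^{-\Omega(sn)}$, and its sum over $s\geq1$ is $o(1)$. This proves (i).

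In case (ii), $\kappa=0$. Since $e(F)\leq r\delta sn$, \eqref{eq:shift} gives $M-\sigma A\geq\gamma_ksn/3-D$ for $s\geq1$ and small $\delta$. So either $D\geq\gamma_ksn/6$, or $M-\sigma A\geq\gamma_ksn/6$. In the first case we bound the factor $\sigma^{D/r}$, and in the second we apply Hoeffding's inequality with $A\leq n^2$. Either way $\theta_\tau\leq e^{-cs^2}$ for some $c=c(k)>0$. By \eqref{eq:Z}, $Z_s(\lambda)=e^{o(s^2)}$ as $s\to\infty$. For $s\geq(4/c)\log n$, the bound \eqref{eq:proportion} is thus at most $n^{O(1)}e^{-cs^2/2}$, and its sum over these $s$ is $o(1)$. This proves (ii).
\end{proof}

\subsection{The subcritical regime}

\begin{proof}[Proof of Theorem \ref{thm:structure} (iii)]
Let $\lambda=\lambda(p_k)$, which is less than $1$, and let $\eta:=(1-\mu)/3$. Lemma \ref{lem:matching} with $s=0$ gives $N_{n,m}\lambda^m\geq n^{\eta n}e^{-O(n)}$. There are at most $n^{\eta n/2}e^{O(n)}$ $K_r$-templates with $e(F)\leq\eta n/2$, and each has $N_\tau\lambda^m\leq e^{O(n)}$ by \eqref{eq:crude}. So only $o(N_{n,m})$ graphs fit one of them.

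By Proposition \ref{prop:dominant} and \eqref{eq:good}, almost every $G\in\cF_{n,m}$ is therefore the disjoint union of a co-$r$-partite graph on $(\mu+O(\delta))n$ vertices and a graph $F$ with $\eta n/2<e(F)\leq O(\delta n^2)$. Letting $\delta\to0$ sufficiently slowly completes the proof.
\end{proof}

\section{The Conditioned Erd\H{o}s--R\'enyi Random Graph}\label{sec:gnp}

\begin{proof}[Proof of Theorem \ref{thm:gnp}]
Let $\lambda=\lambda(p)$. Then $\bbP\{e(G)=m\}=N_{n,m}\lambda^m/Z_n(\lambda)$, and conditionally on $e(G)=m$ the graph $G$ is uniform on $\cF_{n,m}$. Let $\gamma^\ast:=(1+\Delta p)/r$ if $p>p_k$, and let $\gamma^\ast:=0$ otherwise. We claim that
\begin{equation}\label{eq:unlikely}
\bbP\{e(G)=m\}=o(n^{-2})\qquad\text{whenever }m\Big/\binom n2\to\gamma\neq\gamma^\ast.
\end{equation}

The maximizers $\gamma$ in \eqref{eq:Z} are the edge densities of the optimizers of $\Psi_k(p)$. If $\gamma$ is not a maximizer, then Theorem \ref{thm:entropy} and \eqref{eq:Z} bound the probability by $e^{-\Omega(n^2)}$. By Theorem \ref{thm:psi}, this leaves only the case $p=p_k$ and $0<\gamma\leq\gamma_k$.

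In that case put $t:=\lfloor\mu_\gamma n/4\rfloor$. For small $\delta$, every template in $\cT_\delta$ has $s\leq n-2t$. Proposition \ref{prop:dominant} and \eqref{eq:crude} then give $N_{n,m}\lambda^m\leq e^{O(n)}Z_{n-2t}(\lambda)$. Adding a perfect matching on $2t$ new vertices shows that $Z_n(\lambda)\geq t!\,\lambda^tZ_{n-2t}(\lambda)$. The probability is therefore $n^{-\Omega(n)}$, which proves \eqref{eq:unlikely}.

Apply \eqref{eq:unlikely}, along convergent subsequences, to the likeliest $m$ whose density lies outside a fixed neighborhood of $\gamma^\ast$. A union bound shows that $e(G)/\binom n2\to\gamma^\ast$ in probability. This proves (ii) and the edge count in (i). Finally, if $p>p_k$, then $\gamma^\ast\in(\gamma_k,1)$. Theorem \ref{thm:structure} (i) holds for every sequence $m\sim\gamma^\ast\binom n2$, and hence uniformly over any window of width $o(n^2)$ around $\gamma^\ast\binom n2$. So $G$ is co-$r$-partite with probability $1-o(1)$.
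\end{proof}

\end{document}
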